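\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Q}{\{0,1\}}
\newcommand{\PC}{\mathsf{PC}_{\F}}
\newcommand{\PCR}{\mathsf{PCR}_{\F}}
\newcommand{\BT}{\mathsf{BTRank}}
\newcommand{\IBT}{\mathsf{IBTRank}}
\newcommand{\FPHP}{\mathsf{FPHP}}
\newcommand{\lb}{\mathsf{lb}^{\oplus}}
\newcommand{\calM}{\mathcal{M}}

\title{\textbf{The Weak Rank Principle:\\ Function Generators from a Single Substitution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{weak rank principle} says that a matrix $A$ of rank greater than $n$ is not the product of an $m\times n$ matrix $X$ and an $n\times m$ matrix $Y$, however large $m$ is. Garl\'ik, Gryaznov, Ren and Tzameret (2026) proved that its bamboo-tree encoding is a proof complexity generator for Polynomial Calculus Resolution over $\F$ ($\PCR$), and that an iterated variant is a function generator. We give one short proof of both statements.
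\begin{description}
\item[Generators for $\PCR$:] If all levels of the iteration share $Y$, the iterated formula is a single instance of $XY=A$ in which each row of $A$ refers to at most two rows of $X$. One random substitution reduces every such instance to Razborov's degree lower bound for the pigeonhole principle. The resulting size bound, $2^{n/250-1}$, depends neither on $m$ nor on the depth of the iteration. No expanders or concentration bounds are needed.
\item[Circuit lower bound formulas:] It follows that $\PCR$ needs size $2^{\Omega(\sqrt{s/\kappa})}$ to prove that a function of $\kappa$ variables has no circuit of size $s$ over $\{\lnot,\land,\lor,\oplus\}$.
\end{description}
\end{abstract}

\section{Introduction}

Many size lower bounds in algebraic proof complexity have two steps. A random restriction turns a short refutation into one of low degree, and low degree is then shown to be impossible. The first step is delicate when the formula has far more variables than the degree one can hope to force. Formulas expressing circuit lower bounds are of this kind.

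\smallskip\noindent\textbf{The weak pigeonhole principle.}
Razborov~\cite{Raz98} proved that polynomial calculus needs degree more than $h/2$ to show that $m$ pigeons do not fit into $h$ holes, for every $m>h$. By taking a pigeon for each input of a Boolean function, he obtained degree lower bounds for circuit lower bound statements. The general size--degree relation~\cite{CEI96,IPS99} gives nothing for so many pigeons.

\smallskip\noindent\textbf{Proof complexity generators.}
A map with more output bits than input bits is a \emph{proof complexity generator} for a proof system if the system cannot efficiently prove, for any string, that the string lies outside the range~\cite{ABRW04,Kra01}. A \emph{function generator} is one whose output length is exponential in a power of the seed length. Such stretch is usually obtained by iteration~\cite{Kra04,Raz15}, along the binary tree of Goldreich, Goldwasser and Micali~\cite{GGM86}. Razborov~\cite{Raz15} constructed function generators for polynomial calculus resolution in characteristic other than $2$, and left the case of $\F$ open.

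\smallskip\noindent\textbf{The weak rank principle.}
Garl\'ik, Gryaznov, Ren and Tzameret~\cite{GGRT26} settled this case with the map $(X,Y)\mapsto XY$, where $X$ is $m\times n$ and $Y$ is $n\times m$. Their main formula, $\BT^m_n(A)$, encodes $XY=A$ with a variable for every product and every partial sum in each inner product.

\smallskip\noindent\textit{What is known.}
To our knowledge, the only earlier proof of their theorem is the original one, which consists of two separate arguments. The bound for $\BT^m_n(A)$~\cite[Section~5.3]{GGRT26} uses two random self-reductions, a hypergeometric tail bound, and a third substitution leading to Razborov's theorem. The function generator~\cite[Section~5.4.2]{GGRT26} is built on lossless expanders. Its analysis uses three more random substitutions, an operator that contracts star-shaped subterms, and a reduction to the Mik\v{s}a--Nordstr\"om degree bound for the pigeonhole principle on expanders. We replace both arguments by one substitution and three short lemmas about it. The only result used without proof is Razborov's degree bound, which \cite{GGRT26} also takes as given.

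\section{Our Results}

\subsection{Lower Bounds and Generators for \texorpdfstring{$\PCR$}{PCR over F2}}

We prove the main theorem of \cite{GGRT26} (Theorem~2.4 there) in the following form.

\begin{theorem}[Bamboo-tree encoding lower bound; see Theorem~\ref{thm:forest} and Corollary~\ref{cor:iterated}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $m>n$ and $A\in\F^{m\times m}$. No $\PCR$ refutation of $\BT^m_n(A)$ has size less than $2^{n/250-1}$. Thus $\BT^m_n$ is a proof complexity generator from $2mn$ bits to $m^2$ bits.
\item For every $\kappa\ge0$, the depth-$\kappa$ iteration of $\BT^{2n}_n$ maps $4n^2$ bits to $4n^2\cdot2^\kappa$ bits, and the same lower bound holds for every proposed output. For $\kappa=\lceil\sqrt n\rceil$ this is a function generator with stretch $2^{n^{\Omega(1)}}$.
\end{enumerate}
\end{theorem}

The explicit bound in \cite{GGRT26} for the first part is $2^{(\log_2 e)n/512-2}$, for $n$ divisible by $8$. Ours is larger.

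For the second part, their theorem asserts that a suitable iterated variant exists. We exhibit a different variant from theirs, with no sparsification and with one matrix $Y$ for all copies. Their variant has a separate expander-supported matrix $Y$ in each copy, and the bound proved for it is $2^{\Omega((n^\delta/\kappa)^{1/3})}$ for a small $\delta>0$. That bound allows more general wiring between copies, and we make no claim about that particular formula. It is used in \cite{GGRT26} to obtain the function generator and the hardness of circuit lower bounds, and we prove both.

\paragraph{Lower bound techniques.}
Let $P=(p_{i,k})$ describe an injection of pigeons into holes. Then $PP^T=I$, so
\begin{equation}\label{eq:idea}
X=P,\qquad Y=P^TA
\end{equation}
solves $XY=A$. Row $i$ of $X$ is determined by the position of pigeon $i$, and row $k$ of $Y$ by the occupant of hole $k$.

Now iterate with a common $Y$, by the equations $X^{(\pi)}Y=[X^{(\pi0)}\ X^{(\pi1)}]$ for binary strings $\pi$. The algebraic form of this system appears in \cite[Sections~5.4.1 and~8.3.1]{GGRT26}. There the pigeon variables are placed in $Y$ and each $X^{(\pi)}$ is solved for in terms of its children, so the degree grows at every level.

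Our main observation is that nothing grows if they are placed in $X$. Stack all the matrices $X^{(\pi)}$ into one tall matrix and give each of its rows a pigeon. There are exponentially many pigeons, which Razborov's bound permits. Substitution~\eqref{eq:idea} still makes sense, and each row of $A$ is now determined by two pigeons. So three queries about the injection do what one query did before, at every depth.

To pass from size to degree we randomise~\eqref{eq:idea} directly. The columns come in mirror pairs. Each pigeon is written into a random side, and random constants are written into both sides, where they cancel. Partial sums are computed from the two ends, so only the equation at which they meet needs checking.

\paragraph{Ideas taken from earlier work.}
The reduction~\eqref{eq:idea} is used in \cite{GGRT26} and goes back to \cite{SU04,Kra09}. From \cite[Section~5.3]{GGRT26} we also take the idea of counting rows for partial sums and columns for all other variables, and the three sources of randomness: constant columns, a random half for each row, and masking bits at both ends. Indexing pigeons by all inputs of a function is due to Razborov~\cite{Raz98}; an analogue for rank, concerning degree, is in \cite[Section~8.1]{GGRT26}. Decision trees over matchings come from \cite{PBI93,KPW95}. Our contribution is the treatment of the whole iteration as one instance, and the one-step mirrored substitution that handles it.

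\subsection{Hardness of Circuit Lower Bounds}

Let $\lb(f,s)$ be the formula of \cite{Raz15,GGRT26} stating that $f$ has a circuit of $s$ gates over $\{\lnot,\land,\lor,\oplus\}$, with fan-in at most two.

\begin{theorem}[Circuit lower bound formulas; see Section~\ref{sec:circuits}]\label{thm:circuits}
There is a constant $C$ such that for all $\kappa\ge1$, $s\ge C\kappa$ and $f\colon\Q^\kappa\to\Q$, every $\PCR$ refutation of $\lb(f,s)$ has size $2^{\Omega(\sqrt{s/\kappa})}$.
\end{theorem}

The bound in \cite[Section~8.3.2]{GGRT26} is $2^{\Omega((s^{\alpha/5}/\kappa)^{1/3})}$, for a small $\alpha>0$ and $s\ge\kappa^5$.

\section{Conclusions and Open Problems}

Because the lower bound for $XY=A$ does not depend on the number of rows, one instance can hold an entire iteration tree. Two questions remain.
\begin{itemize}
\item Does the bound $2^{\Omega(n)}$ hold for every iteration protocol in the sense of \cite{Kra04}? Our proof needs each row of $A$ to refer to few rows of $X$ and to no entry of $Y$.
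\item Can the exponent in Theorem~\ref{thm:circuits} be made nearly linear in $s$?
\end{itemize}

\section{Preliminaries}

All polynomials are over $\F$, and $[n]=\{1,\dots,n\}$.

\subsection{Proof Systems}

A \emph{polynomial calculus} ($\PC$) derivation~\cite{CEI96} is a sequence of polynomials. Each is an axiom, a linear combination of two earlier lines, or an earlier line multiplied by a variable. The \emph{degree} of a derivation is the largest degree of a line. A \emph{refutation} is a derivation of $1$.

In $\PCR$ each variable $v$ has a twin $\overline v$, and both are called \emph{literals}. The polynomials $v^2+v$, $\overline v^2+\overline v$ and $v+\overline v+1$ are additional axioms. A \emph{term} is a product of literals, and a clause is represented by the term that equals $1$ exactly when the clause is false. The \emph{size} of a refutation is the number of distinct terms in it; counting repetitions can only increase this number. A \emph{Boolean assignment} always gives twins opposite values. Our proof applies unchanged if lines are multilinearised.

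\subsection{The Pigeonhole Principle}

The system $\FPHP^m_h$ has variables $p_{i,k}$ for pigeons $i\in[m]$ and holes $k\in[h]$. Its Pigeon, Hole, Functionality and Boolean Axioms are, respectively,
\[
1+\sum_{k\in[h]}p_{i,k},\qquad
p_{i,k}p_{i',k}\quad(i\ne i'),\qquad
p_{i,k}p_{i,k'}\quad(k\ne k'),\qquad
p_{i,k}^2+p_{i,k}.
\]

\begin{theorem}[Razborov~\cite{Raz98}; see also~\cite{IPS99}]\label{thm:razborov}
For all $m$ and $h$, the system $\FPHP^m_h$ has no $\PC$ refutation of degree at most $h/2$.
\end{theorem}

For $m\le h$ this holds because the system is satisfiable. We restate the theorem in terms of functions. Let $\calM$ be the set of \emph{partial matchings}, that is, the $m\times h$ Boolean matrices with at most one $1$ in each row and each column. The degree of a function $g\colon\calM\to\F$ is the least degree of a polynomial representing it. Constants have degree $0$.

\begin{lemma}\label{lem:V}
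Let $h\ge4$. There is a linear space $V$ of functions $\calM\to\F$ such that:
\begin{enumerate}
\item $V$ contains $1+\sum_k p_{i,k}$ for every $i$, but $1\notin V$;
\item if $g\in V$ and $\deg g+\deg g'\le h/2$, then $gg'\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a polynomial \emph{derivable} if it has a derivation of degree at most $h/2$ from $\FPHP^m_h$. Let $V$ consist of the functions represented by derivable polynomials.

Suppose that a polynomial $q$ of degree at most $h/2$ vanishes on $\calM$. By adding multiples of Boolean, Hole and Functionality Axioms, each of degree at most $h/2$, we can turn $q$ into a sum of distinct monomials $\prod_{(i,k)\in M}p_{i,k}$, where each $M$ is a partial matching. This sum is empty, since otherwise it would equal $1$ at an inclusion-minimal $M$ occurring in it. So $q$ is derivable.

Consequently, \emph{every} polynomial of degree at most $h/2$ representing a member of $V$ is derivable. Theorem~\ref{thm:razborov} now gives $1\notin V$. For the second item, take representatives of $g$ and $g'$ of least degree, multiply the former by each monomial of the latter, and add.
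\end{proof}

\section{Proof Complexity Generators for \texorpdfstring{$\PCR$}{PCR over F2}}

\subsection{Bamboo-Tree Encoding of the Rank Principle}

Let $X=(x_{i,c})$ and $Y=(y_{c,j})$ be variable matrices of dimensions $m\times n$ and $n\times\ell$.

\begin{definition}[Forest matrix]
An $m\times\ell$ matrix $A$ is a \emph{forest matrix} if there is a rooted forest on $[m]$, with at most two children per node, such that each entry $A_{i,j}$ is $0$, $1$, or a variable $x_{i',c}$ with $i'$ a child of $i$.
\end{definition}

Every constant matrix is a forest matrix, by the forest with no edges.

\begin{definition}[The encoding $\BT^m_n(A)$]\label{def:bt}
For all $i\in[m]$ and $j\in[\ell]$, introduce variables $z_{i,j,c}$ and $u_{i,j,c}$, for $c\in[n]$, and the following \emph{gate equations}:
\begin{align*}
&\textbf{Binary AND:} && z_{i,j,c}=x_{i,c}\,y_{c,j} && (1\le c\le n),\\
&\textbf{Summation Base:} && u_{i,j,1}=z_{i,j,1},\\
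&\textbf{Summation:} && u_{i,j,c}=u_{i,j,c-1}+z_{i,j,c} && (2\le c\le n),\\
&\textbf{Output:} && u_{i,j,n}=A_{i,j}.
\end{align*}
The CNF $\BT^m_n(A)$ expresses each equation by clauses in the variables of that equation.
\end{definition}

For a constant square matrix $A$ this is the formula of \cite{GGRT26}. The choice of clauses will not matter. We allow as an axiom \emph{any} polynomial that follows from a single gate equation, meaning that it vanishes at all Boolean assignments satisfying that equation. This includes the clauses and the additional axioms of $\PCR$.

\begin{theorem}\label{thm:forest}
For all $m,\ell,n\ge1$ and every $m\times\ell$ forest matrix $A$, every $\PCR$ refutation of $\BT^m_n(A)$ has size at least $2^{n/250-1}$.
\end{theorem}

We may assume $n>250$. Put
\[
d=\lfloor (n-2)/24\rfloor,\qquad h=6d,\qquad \mu=\lfloor n/2\rfloor,
\]
so that $2h+1\le\mu$. The rows of $X$ serve as pigeons, and there are $h$ holes.

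A column $c\in[n]$ is on the \emph{left side} if $c\le\mu$, and on the \emph{right side} otherwise. Columns $c$ and $n+1-c$ form a \emph{mirror pair}. Columns $1$ and $n$ are the \emph{mask} columns. Hole $k\in[h]$ owns the two mirror pairs containing columns $2k$ and $2k+1$. All other columns are \emph{unused}.

\begin{definition}[Substitution $\rho$]\label{def:rho}
Make the following choices uniformly and independently.
\begin{itemize}
\item For each hole $k$, declare one of its two mirror pairs \emph{live} and the other \emph{dead}, and choose a bit $\beta_k$.
\item For each pigeon $i$, choose a side $\sigma_i$ and a bit $r_i$.
\end{itemize}
Let $\chi_{i,c}=1$ if column $c$ is on side $\sigma_i$, and $\chi_{i,c}=0$ otherwise. The substitution $\rho$ maps variables to functions on $\calM$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{column }c & \rho(x_{i,c}) & \rho(y_{c,j}) & \rho(z_{i,j,c})\\ \hline
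\text{mask} & r_i & 1 & r_i\\
\text{unused} & 0 & 0 & 0\\
\text{dead, owned by }k & \beta_k & \beta_k & \beta_k\\
\text{live, owned by }k & \chi_{i,c}\,p_{i,k} & \sum_{i'\in[m]}p_{i',k}\,a_{i',j} & \chi_{i,c}\,p_{i,k}\,a_{i,j}
\end{array}
\]
Here $a_{i,j}=\rho(A_{i,j})$. This is not circular, because $A_{i,j}$ is a constant or an $x$-variable. In particular $\deg a_{i,j}\le1$. Finally, set
\begin{equation}\label{eq:u}
\rho(u_{i,j,c})=
\begin{cases}
\sum_{c'\le c}\rho(z_{i,j,c'}) & \text{if }c\le\mu,\\[3pt]
a_{i,j}+\sum_{c'>c}\rho(z_{i,j,c'}) & \text{if }c>\mu.
\end{cases}
\end{equation}
Put $\rho(\overline v)=1+\rho(v)$, and extend $\rho$ to polynomials as a ring homomorphism.
\end{definition}

For example, if $\sigma_i$ is the left side, row $i$ of $X$ might become
\[
\bigl(\ r_i\ \big|\ p_{i,1}\ \ \beta_1\ \big|\ \beta_2\ \ p_{i,2}\ \big|\ \cdots\ \big\|\ \cdots\ \big|\ 0\ \ \beta_2\ \big|\ \beta_1\ \ 0\ \big|\ r_i\ \bigr).
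\]
We first compute what $\rho$ does to the formula.

\begin{lemma}[Gate equations under $\rho$]\label{lem:axioms}
Write a gate equation for the pair $(i,j)$ as $e=0$, where $e$ is the sum of its two sides. Then $\rho(e)$ is either $0$ or $a_{i,j}\bigl(1+\sum_k p_{i,k}\bigr)$.
\end{lemma}

\begin{proof}
On $\calM$ we have $p_{i,k}\sum_{i'}p_{i',k}a_{i',j}=p_{i,k}a_{i,j}$, so the Binary AND equations hold. By~\eqref{eq:u}, so do all the other equations except possibly Summation at $c=\mu+1$. For that equation,
\[
\rho(e)=a_{i,j}+\sum_{c'\in[n]}\rho(z_{i,j,c'}).
\]
In this sum the mask and dead columns cancel in mirror pairs. The live pair of hole $k$ has exactly one column on side $\sigma_i$, so it contributes $p_{i,k}a_{i,j}$.
\end{proof}

\begin{definition}[Holes and pigeons mentioned in a term]
If hole $k$ owns column $c$, the variables $x_{i,c}$, $y_{c,j}$ and $z_{i,j,c}$ \emph{mention} hole $k$. For $c<n$, the variable $u_{i,j,c}$ \emph{mentions} pigeon $i$. The variable $u_{i,j,n}$ has the same image as $A_{i,j}$, and we treat it as that constant or $x$-variable. The remaining variables mention nothing; their images are constants. A twin mentions whatever its variable does. The \emph{width} $w(t)$ of a term $t$ is the total number of holes and pigeons mentioned by its literals.
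\end{definition}

\begin{lemma}[Narrow terms have low degree]\label{lem:narrow}
For every choice of $\rho$ and every term $t$, we have $\deg\rho(t)\le3w(t)$.
\end{lemma}

\begin{proof}
Consider queries about a partial matching of the form ``where is pigeon $i$?'' or ``who is in hole $k$?''. The indicator of each possible answer is one of $p_{i,k}$, $1+\sum_k p_{i,k}$ and $1+\sum_i p_{i,k}$. Hence a function determined by $q$ adaptive queries has degree at most $q$: it is the sum, over the answer sequences giving the value $1$, of the product of their indicators. It suffices to show that three queries determine the images of all variables mentioning a given pigeon or hole.

Note that querying the at most two children of $i$ determines $a_{i,j}$ for all $j$.

For pigeon $i$, query $i$ and its children. This determines $\rho(z_{i,j,c})$, and hence $\rho(u_{i,j,c})$, for all $j$ and $c$.

For hole $k$, only the live columns need attention. Query $k$. If it is empty, all $x$-, $y$- and $z$-variables in these columns take the value $0$. If it holds pigeon $i$, their values depend only on the $a_{i,j}$, and we query the children of $i$.
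\end{proof}

\begin{lemma}[Wide terms vanish]\label{lem:wide}
For every term $t$, the probability that $\rho(t)$ is not the zero function is at most $(7/8)^{w(t)/2}$.
\end{lemma}

\begin{proof}
Suppose that $t$ mentions $w_1$ holes and $w_2$ pigeons. For each of them select one literal of $t$ that mentions it. Call a literal \emph{killed} if its image is the zero function.

The variable selected for hole $k$ lies in a dead column with probability $1/2$, and its image is then the uniform bit $\beta_k$. So with probability $1/4$ the choices made for $k$ alone kill the literal. The probability that this happens for none of the $w_1$ holes is $(3/4)^{w_1}$.

Now fix the choices for all holes. Let $u_{i,j,c}$, with $c<n$, be the variable selected for pigeon $i$. Its image depends only on the choices for $i$ and its children. The sum defining it in~\eqref{eq:u} stays on the side of $c$ and includes exactly one mask column. Consider two independent events.
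\begin{itemize}
\item The side $\sigma_i$ does not contain $c$. This has probability $1/2$, and it makes every live column in the sum contribute $0$.
\item The function $a_{i,j}$ is constant. This has probability at least $1/2$: if $A_{i,j}=x_{i',c'}$, it is enough that the side $\sigma_{i'}$ does not contain $c'$.
\end{itemize}
Neither event involves $r_i$. When both occur, $\rho(u_{i,j,c})$ is $r_i$ plus a constant that does not depend on $r_i$. So the selected literal is killed with probability at least $1/8$.

Among the mentioned pigeons, at least $w_2/2$ have depths of the same parity in the forest. For these pigeons the sets $\{i\}\cup\{\text{children of }i\}$ are pairwise disjoint, so their literals are killed independently. Altogether,
\[
\Pr[\rho(t)\ne0]\le(3/4)^{w_1}(7/8)^{w_2/2}\le(7/8)^{w(t)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Suppose that a refutation has size less than $(8/7)^{d/2}$. By Lemma~\ref{lem:wide} and the union bound, some $\rho$ maps all its terms of width at least $d$ to zero. Fix this $\rho$. By Lemma~\ref{lem:narrow}, every line $f$ satisfies
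\begin{equation}\label{eq:deg}
\deg\rho(f)\le3(d-1)=h/2-3.
\end{equation}
Let $V$ be the space from Lemma~\ref{lem:V}. We show by induction that $\rho(f)\in V$ for every line $f$.
\begin{itemize}
\item Suppose that $f$ is an axiom following from the gate equation $e=0$. Then $f=ef$ at every Boolean assignment, so $\rho(f)=\rho(e)\rho(f)$. By Lemma~\ref{lem:axioms}, either $\rho(f)=0$ or
\[
\rho(f)=\Bigl(1+\sum_k p_{i,k}\Bigr)\cdot a_{i,j}\,\rho(f).
\]
The first factor lies in $V$ and has degree at most $1$. By~\eqref{eq:deg}, $a_{i,j}\rho(f)$ has degree at most $h/2-2$. So $\rho(f)\in V$.
\item If $f$ is a linear combination of earlier lines, use the linearity of $V$.
\item Suppose that $f=vg$ for a literal $v$ and an earlier line $g$. Then $\rho(g)\in V$ has degree at most $h/2-3$ by~\eqref{eq:deg}, and $\deg\rho(v)\le3$ by Lemma~\ref{lem:narrow}. So $\rho(f)\in V$.
\end{itemize}
The last line gives $1\in V$, a contradiction. Since $d\ge(n-25)/24$ and $\log_2(8/7)>0.192$, every refutation has size at least $(8/7)^{d/2}\ge2^{(n-25)/250}\ge2^{n/250-1}$.
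\end{proof}

Taking $A$ constant proves the first part of Theorem~\ref{thm:main}.

\subsection{Iterated Generators}

Let $X$ be a $2n\times n$ matrix and let $Y=[Y_0\ Y_1]$, where $Y_0$ and $Y_1$ are $n\times n$. The product $XY=[XY_0\ XY_1]$ consists of two matrices of the same shape as $X$, and each can be multiplied by $Y$ again. Iterating to depth $\kappa$ gives the map
\[
G_{n,\kappa}(X,Y)=\bigl(X\,Y_{\pi_1}\cdots Y_{\pi_\kappa}\,Y\bigr)_{\pi\in\Q^\kappa}
\]
from $4n^2$ bits to $4n^2\cdot2^\kappa$ bits. Each output bit can be computed from its index and the seed in time polynomial in $n$ and $\kappa$.

\begin{definition}[The iterated formula $\IBT_{n,\kappa}(B)$]
Let $B=(B^{(\pi)})_{\pi\in\Q^\kappa}$ be a family of Boolean $2n\times2n$ matrices. For each binary string $\pi$ of length at most $\kappa$, take a copy of $\BT^{2n}_n(A^{(\pi)})$ encoding $X^{(\pi)}Y=A^{(\pi)}$, where
\[
A^{(\pi)}=
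\begin{cases}
[X^{(\pi0)}\ X^{(\pi1)}] & \text{if }|\pi|<\kappa,\\
B^{(\pi)} & \text{if }|\pi|=\kappa.
\end{cases}
\]
The copies share the $y$-variables and have their own variables $x^{(\pi)}$, $z^{(\pi)}$ and $u^{(\pi)}$. The formula $\IBT_{n,\kappa}(B)$ is their conjunction.
\end{definition}

This is the gate-by-gate encoding of $G_{n,\kappa}(X^{()},Y)=B$, where $()$ is the empty string. It is satisfiable exactly when $B$ is in the range of $G_{n,\kappa}$.

\begin{corollary}\label{cor:iterated}
For all $n\ge1$, $\kappa\ge0$ and $B$, every $\PCR$ refutation of $\IBT_{n,\kappa}(B)$ has size at least $2^{n/250-1}$. This holds even if every polynomial following from a single gate equation is an axiom.
\end{corollary}

\begin{proof}
Stack the matrices $X^{(\pi)}$ into one matrix $X$, and the matrices $A^{(\pi)}$ into one matrix $A$, with rows indexed by pairs $(\pi,i)$. The formula is then exactly $\BT^m_n(A)$, with $m=2n(2^{\kappa+1}-1)$ and $\ell=2n$. For $|\pi|<\kappa$, let the children of $(\pi,i)$ be $(\pi0,i)$ and $(\pi1,i)$. This makes $A$ a forest matrix, so Theorem~\ref{thm:forest} applies.
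\end{proof}

The formula has size $O(n^32^\kappa)$, so the lower bound is superpolynomial in its size whenever $\kappa=o(n)$. For $\kappa=\lceil\sqrt n\rceil$, a seed of $4n^2$ bits is stretched to more than $2^{\sqrt n}$ bits. This completes the proof of Theorem~\ref{thm:main}.

\section{Hardness of Proving Circuit Lower Bounds}\label{sec:circuits}

We deduce Theorem~\ref{thm:circuits} in the standard way, by hard-wiring the seed into a circuit that computes a chosen output bit of the generator; compare \cite{Raz15} and \cite[Section~8.3]{GGRT26}.

The formula $\lb(f,s)$ is defined in \cite[Sections~8.2 and~8.3.2]{GGRT26}. Its \emph{description variables} specify the type of each gate, the source of each gate input, and the value of each constant used as a source. For each $v\in\Q^\kappa$, it also has a \emph{value variable} for every gate and every gate input. Its clauses say that the description is well formed, that each gate input has the value of its source, that each gate computes its connective, and that the last gate has value $f(v)$.

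\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Consider the following circuit with input $v\in\Q^\kappa$ and hard-wired constants $\xi_0\in\F^{1\times n}$ and $Y\in\F^{n\times2n}$. At stage $t=0,\dots,\kappa$ it computes the vector $\xi_tY$, using a $\land$-gate for each product and a $\oplus$-gate for each partial sum (the first product is added to $0$). If $t<\kappa$, it then selects one half of the result:
\[
(\xi_{t+1})_c=\bigl(\lnot v_{t+1}\land(\xi_tY)_c\bigr)\lor\bigl(v_{t+1}\land(\xi_tY)_{n+c}\bigr)\qquad(c\in[n]).
\]
The output is $(\xi_\kappa Y)_1$. There are $O(\kappa n^2)$ gates, so we can choose $n=\Omega(\sqrt{s/\kappa})$ and pad with dummy gates $0\land0$ to reach exactly $s$ gates, the output being last.

Choose $B$ with $B^{(v)}_{1,1}=f(v)$ for all $v$. We substitute constants and variables of $\IBT_{n,\kappa}(B)$ into $\lb(f,s)$. Fix the description variables to describe the circuit above, except that those holding $(\xi_0)_c$ and $Y_{c,j}$ become $x^{()}_{1,c}$ and $y_{c,j}$. For an input $v$ and a stage $t$, let $\pi=v_1\cdots v_t$, and replace the value variables as follows.
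\begin{itemize}
\item The product and partial-sum gates become $z^{(\pi)}_{1,j,c}$ and $u^{(\pi)}_{1,j,c}$.
\item In the selection of coordinate $c$, the $\land$-gate enabled by $v_{t+1}$ becomes $u^{(\pi)}_{1,j,n}$, where $j=c+nv_{t+1}$. The other $\land$-gate becomes $0$, and the $\lor$-gate becomes $x^{(\pi v_{t+1})}_{1,c}$.
\item Negation gates and dummy gates receive their constant values. Each gate input receives the image of its source.
\end{itemize}
The conditions on product and partial-sum gates become Binary AND, Summation Base and Summation equations. The conditions on $\lor$-gates and on the output become Output equations. All other conditions become identities.

Every axiom therefore turns into a polynomial following from a single gate equation of $\IBT_{n,\kappa}(B)$. Substituting constants and variables, consistently on twins, preserves inferences and does not increase size. By Corollary~\ref{cor:iterated}, a refutation of $\lb(f,s)$ has size at least $2^{n/250-1}$, which is $2^{\Omega(\sqrt{s/\kappa})}$ if $C$ is large enough.
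\end{proof}

\end{document}
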